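\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\ram}{\mathfrak c}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\sg}{\operatorname{s}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{\bf On Rademacher Sums, Transcendence, and a\\ Genus Zero Property for the Largest Mathieu Group}
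\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The McKay--Thompson series of Mathieu moonshine are known to be $21$ members of an infinite family $R_{n|h}$ of weight $1/2$ Rademacher sums. Cheng and Duncan conjectured that they are the only members whose shadow is proportional to $\eta^3$. In this article we prove that conjecture. We also show that every other sum in the family, with the single exception of $R_{9|1}$, has infinitely many transcendental Fourier coefficients. The dividing line is a genus zero property: we attach a discrete group to each sum, and prove that the coefficients are rational exactly when this group has genus zero. The classification is carried out for all powers of the multipliers of Mathieu moonshine, and yields $27$ cases in total.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

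Mathieu moonshine began when Eguchi, Ooguri and Tachikawa \cite{EOT} recognised dimensions of representations of $M_{24}$ among the coefficients of a weight $1/2$ mock modular form. A mock modular form $H_g$ was soon attached to every $g\in M_{24}$ \cite{Che,GHV1,GHV2,EH}, and Gannon \cite{Gan} proved that the $H_g$ are the graded traces of an $M_{24}$-module.

The corresponding functions for the Monster are governed by the genus zero property \cite{CN}, which Duncan and Frenkel \cite{DF} recast in terms of Rademacher sums. Following this lead, Cheng and Duncan \cite{CD1} defined a Rademacher sum $R_{n|h}$ for every positive integer $n$ and every divisor $h$ of $\gcd(n,24)$. They proved that
\begin{equation}\label{eq:CD}
H_g=-2R_{n|h}
\end{equation}
when $n$ is the order of $g$ and $h$ is the length of its shortest cycle. This identity has since been extended to umbral moonshine \cite{DGO,CDH}.

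Only $21$ pairs $n|h$ occur in \eqref{eq:CD}, and the identity does not say what distinguishes them. In \cite[\S4]{CD2}, following \cite{CD3}, Cheng and Duncan proposed an answer, which they formulated for $h$ dividing $\gcd(n,12)$.
\begin{quote}
The pair $n|h$ comes from $M_{24}$ if and only if the shadow of $R_{n|h}$ is proportional to $\eta^3$.
\end{quote}
As evidence they showed that for $h=1$ the space of possible shadows is spanned by $\eta^3$ exactly when $n$ is the order of an element of $M_{23}$. A count of dimensions cannot settle the conjecture, since one has to know where one particular Poincar\'e series lies in that space.

We prove the conjecture here, as part of a stronger statement (Theorem \ref{thm:main}). We attach to each sum a weighted collection of hyperbolic geodesics, and consider its symmetry group. If this group has genus zero then the sum has rational coefficients and its shadow is a combination of unary theta series. If not, then the shadow is no such combination and infinitely many coefficients are transcendental. The first alternative holds for the $21$ pairs of $M_{24}$, for $9|1$, and for no other pair. If powers of the multiplier are allowed then exactly five more cases appear.

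The closest earlier work is the classification by Cheng and Duncan \cite{CD4} of the optimal mock Jacobi forms of level one with rational coefficients. We take two ideas from it. One is to pass from vanishing periods to genus zero by Abel's theorem. The other is to obtain transcendence by combining a theorem of Bruinier and Ono \cite{BO} with the non-vanishing of derivatives of $L$-functions. In fact, the $h=1$ case of our classification can be deduced from \cite{CD4} by means of the lift in \S\ref{sec:trans}. For $h>1$ the lifted forms are not optimal, and a different argument is needed. We use the Shintani lift \cite{Shin} to show that a shadow of theta type forces an explicit modular symbol, in the sense of Manin \cite{Man}, to be a boundary. We then determine by hand all the cases in which it is one. No machine computation is used.

The paper is organised as follows. In \S\ref{sec:M24} and \S\ref{sec:mock} we fix notation for $M_{24}$ and for mock modular forms, and in \S\ref{sec:rad} we state the main theorem. In \S\ref{sec:per} we pass from shadows to periods, and in \S\ref{sec:walls} from periods to congruences. These congruences are solved in \S\ref{sec:class}. For the surviving cases we identify the mock modular forms in \S\ref{sec:coin} and compute the genus in \S\ref{sec:genus}. Transcendence is treated in \S\ref{sec:trans}, and the proof is assembled in \S\ref{sec:concl}.

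\section{The Largest Mathieu Group}\label{sec:M24}

We regard $M_{24}$ as a group of permutations of $24$ points. Write $n_g$ for the order of $g\in M_{24}$, and $h_g$ for the length of its shortest cycle. The $21$ pairs $n_g|h_g$ are listed in Table \ref{tab:M24}.

\begin{table}[h]
\centering
\begin{tabular}{cc@{\qquad}cc@{\qquad}cc}
\toprule
$n|h$&cycle shape&$n|h$&cycle shape&$n|h$&cycle shape\\
\midrule
$1|1$&$1^{24}$&$8|1$&$1^22^14^18^2$&$10|2$&$2^210^2$\\
$2|1$&$1^82^8$&$11|1$&$1^211^2$&$12|2$&$2^14^16^112^1$\\
$3|1$&$1^63^6$&$14|1$&$1^12^17^114^1$&$3|3$&$3^8$\\
$4|1$&$1^42^24^4$&$15|1$&$1^13^15^115^1$&$21|3$&$3^121^1$\\
$5|1$&$1^45^4$&$23|1$&$1^123^1$&$4|4$&$4^6$\\
$6|1$&$1^22^23^26^2$&$2|2$&$2^{12}$&$6|6$&$6^4$\\
$7|1$&$1^37^3$&$4|2$&$2^44^4$&$12|12$&$12^2$\\
\bottomrule
\end{tabular}
\caption{The cycle shapes of $M_{24}$.}\label{tab:M24}
\end{table}

We set $\ex(x)=e^{2\pi ix}$, $q=\ex(\tau)$ and $T=\sm1101$, and write $\chi$ for the non-trivial Dirichlet character modulo $4$. Thus $\eta(\tau)^3=\sum_{r>0}\chi(r)rq^{r^2/8}$. Each $H_g=-2q^{-1/8}+\cdots$ has integer coefficients. Its shadow is a multiple of $\eta^3$, and vanishes when $h_g>1$ (cf.\ \cite[\S3]{CD1}).

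\section{Mock Modular Forms}\label{sec:mock}

By a \emph{type} we mean a pair $(n,\lambda)$, where $n$ is a positive integer and $\lambda=j/h\in\Q/\Z$ is a fraction in lowest terms with $h$ dividing $\gcd(n,24)$. Throughout the paper we put
\[
N=nh,\qquad m=2n/h,\qquad \rho\sm abcd=\ex(-jcd/N).
\]
Every unit modulo $h$ has square $1$, a fact we use often. It implies that $\rho$ is a character of $\G_0(n)$ with kernel $\G_0(N)$. For $\lambda=1/h$ it is the character $\rho_{n|h}$ of \cite{CD1}.

Let $\cS(n,\lambda)$ be the space of weight $3/2$ cusp forms $f=\sum_D a_f(D)q^{D/8}$ such that $F=f/\eta^3$ satisfies $F(\gamma\tau)=\rho(\gamma)F(\tau)$ for $\gamma\in\G_0(n)$. We say that
\[
R=q^{-1/8}+\sum_{D<0,\ D\equiv1\,(8)}c_R(D)q^{-D/8}
\]
is \emph{optimal of type $(n,\lambda)$} if it is the holomorphic part of a harmonic Maass form $\hat R$ of weight $1/2$ with the following properties.
\begin{itemize}
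\item We have $\rho(\gamma)(\eta^3\hat R)(\gamma\tau)=(c\tau+d)^2(\eta^3\hat R)(\tau)$ for $\gamma=\sm abcd\in\G_0(n)$.
\item The function $\hat R-q^{-1/8}$ is bounded at $\infty$, and $\hat R$ is bounded at the other cusps of $\G_0(n)$.
\end{itemize}
The \emph{shadow} of $R$ is $S=\xi\hat R\in\cS(n,\lambda)$, where $\xi F=2i\,\Im(\tau)^{1/2}\,\overline{\partial F/\partial\bar\tau}$. Normalise the Petersson product so that it does not depend on the level. Stokes' theorem gives (cf.\ \cite[Prop.~3.5]{BF})
\begin{equation}\label{eq:pair}
\langle f,S\rangle=\frac{\kappa\,a_f(1)}{[\SL_2(\Z):\G_0(n)]}\qquad\text{for all }f\in\cS(n,\lambda),
\end{equation}
with an absolute constant $\kappa\neq0$. In particular $S$ depends only on the type.

\begin{lem}\label{lem:unique}
If $N<343$ then there is at most one optimal form of type $(n,\lambda)$.
\end{lem}
\begin{proof}
The difference $f$ of two such forms has zero shadow and no poles. So $f(8\tau)$ is a holomorphic form of weight $1/2$ on $\G_0(64N)$, with trivial character and with exponents congruent to $7$ modulo $8$. By the Serre--Stark theorem \cite{SS} it is a combination of series $\sum_r\psi(r)q^{tr^2}$, where $\psi$ is the primitive character of $\Q(\sqrt t)$ and $4\,{\rm cond}(\psi)^2t$ divides $64N$. If $tr^2\equiv7\pmod 8$ then the square-free part $t_0$ of $t$ is $7$ modulo $8$, and $t_0^3$ divides $N$. This is impossible for $N<7^3$.
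\end{proof}

See \cite{CDH,LW} for more on such holomorphic forms.

Let $\Theta$ be the span of the \emph{unary theta series} $\sum_{r\in\Z}\psi(r)rq^{tr^2}$, where $\psi$ is a periodic function and $t$ is a positive rational number. The space of weight $3/2$ cusp forms on congruence subgroups is the direct sum of $\Theta$ and its orthogonal complement $\Theta^\perp$. Both summands are stable under the metaplectic cover of $\GL_2^+(\Q)$. Hence the two components of a form in $\cS(n,\lambda)$ again lie in $\cS(n,\lambda)$.

\section{Rademacher Sums}\label{sec:rad}

In this section we state the main theorem. The Rademacher sum $R_{n|h}$ is the regularised average of $q^{-1/8}$ over $\G_\infty\backslash\G_0(n)$, in weight $1/2$, with multiplier $\rho_{n|h}$ times that of $\eta^{-3}$. We need only the following results about it.

\begin{thm}[{\cite[Thm.~4.1, \S\S7 and 9, App.~E]{CD1}}]\label{thm:CD}
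For $h$ dividing $\gcd(n,24)$ the sum $R_{n|h}$ converges and is optimal of type $(n,1/h)$. If $n|h=n_g|h_g$ for some $g\in M_{24}$ then $H_g=-2R_{n|h}$.
\end{thm}

We write $S_{n|h}$ for the shadow of $R_{n|h}$. Call the types $(n_g,1/h_g)$ the \emph{Mathieu types}, and call the following six types \emph{exceptional}:
\begin{equation}\label{eq:exc}
(9,0),\quad(3,\tfrac23),\quad(9,\tfrac23),\quad(8,\tfrac34),\quad(8,\tfrac78),\quad(16,\tfrac38).
\end{equation}

Next we attach a group to each type. Write $[A,B,C]$ for the quadratic form $AX^2+BXY+CY^2$, and let matrices act by $\gamma Q=Q\circ\gamma^{-1}$. The lattice
\[
\cQ_m=\{[mx,B,y]\mid x,B,y\in\Z\}
\]
is preserved by the group $\G_0(m)+$ generated by $\G_0(m)$ and its Atkin--Lehner involutions. Let $\ram_h(k)=\sum_\zeta\zeta^k$ be the Ramanujan sum, taken over the primitive $h$-th roots of unity. Define
\begin{equation}\label{eq:w}
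w([mx,B,y])=\chi(B)\,\ram_h(y-jx),
\end{equation}
and set $w=0$ outside $\cQ_m$. We let $\G_{n,\lambda}$ be the stabiliser of $w$ in $\G_0(m)+$.

\begin{thm}\label{thm:main}
Let $R$ be an optimal mock modular form of type $(n,\lambda)$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] The type $(n,\lambda)$ is one of the $21$ Mathieu types or one of the six exceptional types.
\item[\rm(ii)] The shadow of $R$ is a linear combination of unary theta series.
\item[\rm(iii)] The group $\G_{n,\lambda}$ has genus zero.
\item[\rm(iv)] All Fourier coefficients of $R$ are rational.
\item[\rm(v)] Only finitely many Fourier coefficients of $R$ are transcendental.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $h$ divide $\gcd(n,24)$. Then $S_{n|h}\in\C\eta^3$ if and only if $n|h=n_g|h_g$ for some $g\in M_{24}$. If $n|h$ is not of this form, and is not $9|1$, then infinitely many coefficients of $R_{n|h}$ are transcendental.
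\end{cor}

The first assertion of the corollary is the conjecture of \cite{CD2}.

\section{Periods}\label{sec:per}

A form $Q$ of discriminant $D(Q)>0$ determines the geodesic $C_Q$ in $\HH$ joining the roots of $Q(z,1)$. We orient these geodesics so that $C_{XY}$ runs from $0$ to $\infty$, $C_{\gamma Q}=\gamma C_Q$, and $C_{tQ}=C_Q$ for $t>0$. Then $C_{-Q}=-C_Q$. Since $w$ is odd we may define locally finite chains
\[
Z_D=\frac12\sum_{D(Q)=D}w(Q)\,C_Q,\qquad Z=Z_1.
\]

Suppose that a chain of this kind is invariant under a group $\G$ commensurable with $\SL_2(\Z)$. We call it \emph{null} if the integral of $G(z)\,{\rm d}z$ over its image in $\G\backslash\HH$ vanishes for every $G\in S_2(\G)$. This does not depend on $\G$. Indeed, if $\G'<\G$ has finite index then the period of $G\in S_2(\G')$ equals the period of its trace in $S_2(\G)$, and the trace map is surjective. It follows that the null chains form a vector space stable under $\GL_2^+(\Q)$, and we also obtain the following.

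\begin{lem}\label{lem:g0null}
If $\G_{n,\lambda}$ has genus zero then $Z$ is null.
\end{lem}

To relate $Z$ to the shadow we use Shintani's theorem \cite{Shin}, in its form for general lattices (see also \cite{AS,LZ}). Let $\Lambda$ be a lattice of rational binary forms on which $D/8$ is integer valued. Write $(\cdot\,,\cdot)$ for the associated bilinear form and $\Lambda'$ for the dual lattice. Let $\G$ be a congruence subgroup that preserves each coset $\mu\in\Lambda'/\Lambda$, and let $G\in S_2(\G)$. Then the series
\[
f_\mu(\tau)=\sum_{Q\in\G\backslash\mu,\ D(Q)>0}\Big(\int_{\G_Q\backslash C_Q}G(z)\,{\rm d}z\Big)q^{D(Q)/8}
\]
are cusp forms of weight $3/2$, and
\begin{equation}\label{eq:weil}
f_\mu(-1/\tau)=\tau^{3/2}\frac{\ex(-1/8)}{\sqrt{|\Lambda'/\Lambda|}}\sum_{\nu\in\Lambda'/\Lambda}\ex(-(\mu,\nu))f_\nu(\tau).
\end{equation}

\begin{lem}\label{lem:lift}
Let $\G=\G(L)$ with $L$ sufficiently divisible, and let $G\in S_2(\G)$. Then
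\[
f_G=\sum_{D>0}\Big(\int_{\G\backslash Z_D}G(z)\,{\rm d}z\Big)q^{D/8}
\]
belongs to $\cS(n,\lambda)$.
\end{lem}
\begin{proof}
Write $Q=[mr/n,B,t/n]$, so that $D/8=B^2/8-rt/N$. Let $\Lambda$ be defined by $r,t\in N\Z$ and $B\in4\Z$. Then $\Lambda'$ is defined by $r,B,t\in\Z$. For $r,s$ modulo $N$ put
\[
F_{(r,s)}=\eta^{-3}\sum_{B\bmod4}\ \sum_{t\bmod N}\chi(B)\ex(-st/N)f_{r,B,t}.
\]
The Fourier expansion gives $F_{(r,s)}(\tau+1)=F_{(r,r+s)}(\tau)$. From \eqref{eq:weil} and $\sum_B\chi(B)\ex(-BB'/4)=-2i\chi(B')$ we get $F_{(r,s)}(-1/\tau)=F_{(s,-r)}(\tau)$. Hence $F_{(r,s)}(\gamma\tau)=F_{(r,s)\gamma}(\tau)$ for all $\gamma\in\SL_2(\Z)$. Now set
\[
F=\frac1n\sum_{\substack{r,s\bmod N\\ n|r,\ (s,h)=1}}\ex(jrs/N)F_{(r,s)}.
\]
The range of summation is stable under $\gamma=\sm abcd\in\G_0(n)$, and on it we have $(ra+sc)(rb+sd)\equiv rs+cd\pmod N$. Therefore $F(\gamma\tau)=\rho(\gamma)F(\tau)$. Finally, $\frac1n\sum_s\ex(s(jr-t)/N)$ vanishes unless $n|t$, and equals $\ram_h(y-jx)$ when $r=nx$ and $t=ny$. So $\eta^3F=2f_G$.
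\end{proof}

\begin{prop}\label{prop:null}
If the shadow $S$ of an optimal form of type $(n,\lambda)$ lies in $\Theta$ then $Z$ is null.
\end{prop}
\begin{proof}
Take $\G=\G(L)$ with $L$ a sufficiently divisible multiple of $8N$, and choose a prime $p\equiv1\pmod L$. Shimura's Hecke operator \cite{Shim} acts on coefficients by
\[
a_f(D)\mapsto a_f(p^2D)+\Big(\frac Dp\Big)a_f(D)+p\,a_f(D/p^2).
\]
It is self-adjoint, and it preserves $\cS(n,\lambda)$ because it commutes with the action of $\G_0(n)/\G_0(N)$. By the displayed formula it multiplies $S$ by $p+1$, once $L$ is divisible by the periods of the functions $\psi$, and by the numerators and denominators of the numbers $t$, that occur in $S$. So \eqref{eq:pair} gives
\begin{equation}\label{eq:hecke}
a_f(p^2)+a_f(1)=(p+1)a_f(1)\qquad\text{for all }f\in\cS(n,\lambda).
\end{equation}

Let $\Delta_p$ be the set of integer matrices of determinant $p$ that are congruent to the identity modulo $L$. The map $\alpha\mapsto\alpha^{-1}\Z^2$ identifies $\G\backslash\Delta_p$ with the set of lattices containing $\Z^2$ with index $p$. A primitive form of discriminant $p^2$ is integral on exactly one of these lattices. A form $pQ$ with $D(Q)=1$ is integral on exactly two. Since $w(Q\circ\alpha)=w(Q)=w(pQ)$, we obtain
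\[
\sum_{\alpha\in\G\backslash\Delta_p}\alpha^{-1}Z=Z_{p^2}+Z.
\]
Applying \eqref{eq:hecke} to $f_G$, we find that $(T_p-p-1)G$ has zero period over $Z$ for every $G\in S_2(\G)$. The eigenvalues of $T_p$ on $S_2(\G)$ are at most $2\sqrt p$ in absolute value, so $T_p-p-1$ is invertible. The claim follows.
\end{proof}

\section{Walls}\label{sec:walls}

The forms of discriminant $1$ are the forms
\[
Q_\sigma=\sigma(XY)=[-cd,\,ad+bc,\,-ab],\qquad\sigma=\sm abcd\in\SL_2(\Z).
\]
The corresponding geodesics, from $b/d$ to $a/c$, are the edges of the Farey tessellation. We call such an edge a \emph{wall} if $m|cd$. The chain $Z$ is supported on the walls, and for a wall we have
\begin{equation}\label{eq:wsigma}
w(Q_\sigma)=(-1)^{bc}\,\ram_h(\ell),\qquad \ell=ab-jcd/m.
\end{equation}

A cusp $a/c$ is an end of a wall exactly when $v=m/\gcd(m,c)$ is prime to $c$. We call such cusps \emph{regular}. For these we may choose $\sigma$ with first column $(a,c)$ and with $v|d$, and we then say that $\sigma$ is \emph{adapted}. The walls ending at $a/c$ correspond to the matrices $\sigma T^{vk}$. Replacing $\sigma$ by $\sigma T^{vk}$ leaves $(-1)^{bc}$ unchanged, and replaces $\ell$ by $\ell+k\delta$, where
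\begin{equation}\label{eq:delta}
\delta=va^2-jvc^2/m.
\end{equation}
The matrix $W=v^{-1/2}\sm{av}{b}{cv}{d}$ is an Atkin--Lehner involution of $\G_0(m)$. It multiplies $\chi(B)$ by $1$ or $-1$ according as $v$ is odd or even.

A prime dividing $\gcd(h,m)$ divides exactly one of the two terms in \eqref{eq:delta}, so it does not divide $\delta$. In particular $\delta$ is odd when $h$ is even. If $3|h$ and $j\equiv-m\pmod3$ then $\delta\equiv v(a^2+c^2)$ is prime to $3$.

We say that a type is \emph{closed} if $h$ is even, or if $h=3$ and $j\not\equiv m\pmod3$. The other types are \emph{open}. For a closed type we have $\zeta^\delta\neq1$ for every primitive $h$-th root of unity $\zeta$.

\begin{lem}\label{lem:sum}
Suppose that the type is closed. Let $\sigma$ be adapted and put $P=\sigma T^v\sigma^{-1}$. Then $\sum_{k\bmod h}w(P^kQ)=0$ for every $Q$ of discriminant $1$.
\end{lem}
\begin{proof}
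We may assume that $Q\in\cQ_m$. We have $P=WTW^{-1}$, and
\[
w(W[mx,B,y])=\pm\chi(B)\,\ram_h(\alpha x+\beta B+\delta y)
\]
for some integers $\alpha$ and $\beta$, with $\delta$ as in \eqref{eq:delta}. Now $T^{-k}[A,B,C]=[A,B+2kA,C+kB+k^2A]$. So along an orbit of $T$ the factor $\chi(B)$ is constant, and the argument of $\ram_h$ has the form
\[
{\rm const}+k(\delta B+2\beta A)+k^2\delta A.
\]
Suppose that a prime $p$ divides $\gcd(h,m)$. Then $p|A$ and $p\nmid\delta B$, so this polynomial permutes the residues modulo each power of $p$. The sum over $k$ factors over the prime powers in $h$, and the factor at $p$ vanishes.

It remains to treat $h=3$ with $j\equiv-m\pmod3$. Here $\ell\equiv ab+cd\pmod 3$. The condition $ab+cd\equiv0\pmod3$ defines the normal subgroup of index $3$ in $\SL_2(\Z)$, and $P$ generates the quotient since $3\nmid v$. So the three values of $\ram_3$ along an orbit of $P$ are $2,-1,-1$.
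\end{proof}

Define, again summing over primitive $h$-th roots of unity,
\[
\Psi_h(\ell,\delta)=\sum_\zeta\frac{\zeta^\ell}{1-\zeta^{-\delta}},\qquad\Psi_h(\ell)=\Psi_h(\ell,1).
\]
The function $k\mapsto\Psi_h(\ell+k\delta,\delta)$ is the unique function on $\Z/h\Z$ that has mean zero and has backward differences $\ram_h(\ell+k\delta)$. We have $\Psi_h(-1-\ell)=-\Psi_h(\ell)$, and $\Psi_h(\ell,\delta)=\Psi_h(\delta\ell)$ if $\delta$ is prime to $h$. For $h_0\in\{2,4,8\}$ let $\sg(k)$ be $1$ if the least non-negative residue of $k$ modulo $h_0$ is less than $h_0/2$, and $-1$ otherwise. Then
\begin{equation}\label{eq:values}
\begin{gathered}
\Psi_3(0,1,2)=(1,0,-1),\qquad\Psi_6(0,\dots,5)=(1,2,1,-1,-2,-1),\\
\Psi_{h_0}(k)=\tfrac{h_0}4\sg(k),\qquad\Psi_{3h_0}(k)=\tfrac{h_0}2\Psi_6(\lfloor2k/h_0\rfloor),
\end{gathered}
\end{equation}
where the first line lists the values of $\Psi_3(k)$ and $\Psi_6(k)$ at $k=0,1,\dots$.

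Call a regular cusp $a/c$ with $c\geq2$ \emph{visible} if the vertical line above it meets no wall.

\begin{prop}\label{prop:tests}
Suppose that the type is closed and that $Z$ is null. Then
\begin{equation}\tag{A}
\Psi_h(k,mk^2-j)=\Psi_h(k)\qquad\text{for all }k\in\Z.
\end{equation}
Moreover, if $a/c$ is visible, and $\sigma$ is the adapted matrix with $-vc<d<0$, then
\begin{equation}\tag{B}
(-1)^{bc}\,\Psi_h(\ell,\delta)=\Psi_h(\lfloor a/c\rfloor).
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:sum} the image of $Z$ on the compact curve $X(L)$ is a cycle. It has real coefficients and annihilates all holomorphic differentials, so it is a boundary in the Farey triangulation. Let $\Delta$ be the triangle with vertices $0,1,\infty$. We obtain a $\G(L)$-invariant function $u$ on Farey triangles such that
\[
u(\sigma\Delta)-u(\sigma T^{-1}\Delta)=w(Q_\sigma)\qquad\text{for all }\sigma\in\SL_2(\Z).
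\]
We normalise $u$ to have mean zero on $X(L)$, and call it the \emph{potential} of $w$. It is constant on each \emph{chamber}, that is, on each component of the complement of the walls.

Let $\sigma$ be adapted. By Lemma \ref{lem:sum} the function $\sum_{k\bmod h}u\circ P^k$ has no jumps. It is therefore constant, and hence zero. So the sequence $u(\sigma T^{vk}\Delta)$ has mean zero. Its backward differences are $(-1)^{bc}\ram_h(\ell+k\delta)$, and so
\begin{equation}\label{eq:u}
u(\sigma\Delta)=(-1)^{bc}\,\Psi_h(\ell,\delta).
\end{equation}
In particular $u(T^k\Delta)=\Psi_h(k)$.

For $\sigma=\sm{-k}{-1}10$ we have $\sigma\Delta=T^{-k-1}\Delta$. Here \eqref{eq:u} reads $\Psi_h(-k-1)=-\Psi_h(k,mk^2-j)$, which is (A). For (B), note that the vertical line above $a/c$ is the image under $\sigma$ of the vertical line above $-d/c$, and that $0<-d/c<v$. So this line starts in the chamber of $\sigma\Delta$. It meets no wall, and ends in $T^{\lfloor a/c\rfloor}\Delta$.
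\end{proof}

Visibility is unchanged when $a/c$ is replaced by $a/c+k$, and this replaces $(a,b)$ by $(a+kc,b+kd)$. It is decided by the continued fraction of $a/c$. For the cusps we shall use, the Farey edges above the cusp have the following values of $|cd|$.
\begin{equation}\label{eq:vis}
\begin{array}{c|c|c|c}
1/c&3/8&3/16&5/32\\ \hline
1,\dots,c-1&1,2,6,15&1,\dots,5,30,55&1,\dots,6,42,78,247
\end{array}
\end{equation}
In particular a regular cusp $1/c$ is visible when $2\le c\le m$.

\section{Classification}\label{sec:class}

The aim of this section is the following result.

\begin{prop}\label{prop:class}
If $Z$ is null then $(n,\lambda)$ is a Mathieu type or an exceptional type.
\end{prop}

\subsection{Open types}\label{sec:open}

Let $\G^*(m)$ be the extension of $\G_0(m)$ by the Atkin--Lehner involutions for the odd exact divisors of $m$. It preserves $\chi(B)$ on $\cQ_m$. Since $m$ is even, a wall $Q_\sigma$ has $\chi(B)=1$ exactly when $c$ is even. In that case $v$ is odd and $Q_\sigma=W(XY)$. So these oriented walls form the $\G^*(m)$-orbit of the imaginary axis. The cusps $0$ and $\infty$ are inequivalent under $\G^*(m)$, because the images of $\infty$ have even denominators.

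The genus zero extensions of $\G_0(m)$ by Atkin--Lehner involutions that omit the Fricke involution are listed in \cite[Table 1]{CD4}. According to that list, for $m$ even the group $\G^*(m)$ has genus zero if and only if
\begin{equation}\label{eq:list}
m\in\{2,4,6,8,10,12,14,16,18,22,28,30,46\}.
\end{equation}

\begin{lem}\label{lem:h1}
If $h=1$ and $Z$ is null then $m=2n$ satisfies \eqref{eq:list}. Thus the type is a Mathieu type or $(9,0)$.
\end{lem}
\begin{proof}
We argue as in \cite{CD4}. The chain $Z$ is the $\G^*(m)$-orbit of the imaginary axis. So every holomorphic differential on the curve of $\G^*(m)$ has zero integral from $0$ to $\infty$. By Abel's theorem $(0)-(\infty)$ is the divisor of a function, and this function has degree one.
\end{proof}

\begin{lem}
If $h=3$, $j\equiv m\pmod3$ and $Z$ is null then the type is $(3,\frac23)$.
\end{lem}
\begin{proof}
Here $3\nmid m$, and $w=\chi(B)\ram_3(C-A)$ on $\cQ_m$. For a form of discriminant $1$, the congruence $A\equiv C\pmod3$ forces $A\equiv C\equiv0$. So $Z=3Z'-Z^*$, where $Z^*$ is the chain of type $(m/2,0)$ and $Z'$ is the part of $Z^*$ with $A\equiv C\equiv0\pmod3$.

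The group $\G_0(m)$ preserves $Z^*$. It permutes transitively the $12$ forms of discriminant $1$ modulo $3$, and two of these have $A=C=0$. So the average of $Z$ over $\G_0(m)$ is $-Z^*/2$. Hence $Z^*$ is null, and so is $Z'$. The substitution $[A,B,C]\mapsto[3A,B,C/3]$ carries $Z'$ to the chain of type $(9m/2,0)$. Lemma \ref{lem:h1} now gives $9m=18$.
\end{proof}

\subsection{Closed types}

In this subsection the type is closed and $Z$ is null, so (A) and (B) hold. Write $m=m_0m_1$, with $m_0$ a power of $2$ and $m_1$ odd. We use two families of cusps.

If $c=m_0c'$ is a power of $2$ then $a/c$ is regular with $v=m_1$. The data in (B) are then
\begin{equation}\label{eq:two}
d=-m_1d',\quad0<d'<c,\quad bc=-(am_1d'+1),\quad\ell=ab+jc'd',\quad\delta=m_1a^2-jcc'.
\end{equation}
If $4|m$ and $m\geq8$ then $1/c$ is visible for $c=m/2-1$, and
\begin{equation}\label{eq:half}
v=m,\qquad b=-c,\qquad d=-m(m/4-1),\qquad bc\text{ is odd}.
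\end{equation}

\begin{lem}\label{lem:h3}
If $h=3$ then the type is $(3,\frac13)$, $(9,\frac23)$ or $(21,\frac13)$.
\end{lem}
\begin{proof}
Congruences are modulo $3$. Recall that $\delta$ is a unit, and note that $\Psi_3$ is injective. Taking $k=1$ in (A) gives $j\equiv m-1$, so $m\neq4$. If $4|m$ then \eqref{eq:half} gives $\ell\equiv c(j^2-1)\equiv0$, and (B) reads $-1=1$. Hence $m=2m_1$.

For the cusp $1/c$ in \eqref{eq:two}, with $c\le m$, condition (B) says that $\ell\equiv0$. Since $c\ell\equiv d'(2j-m_1)-1\equiv d'-1$, we get $d'\equiv1$. Now $d'=1$ for $c=2$, and when $c$ is doubled $d'$ either stays fixed or increases by $c$. So $d'=1$ for all these $c$. The largest of them exceeds $m_1$ and divides $m_1+1$, so $m_1+1$ is a power of $2$.

If $m_1\geq31$ then $3/16$ is visible by \eqref{eq:vis}. It has $d'=11$ and $\ell=3b+88j\not\equiv0$, contrary to (B). If $m_1=15$ then $j\equiv2$, and the cusp $1/3$ has $\sigma=\sm1{-7}3{-20}$ and $\ell=2j-7\equiv0$. Again (B) reads $-1=1$. So $m\in\{2,6,14\}$, and $j\equiv m-1$.
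\end{proof}

From now on $h$ is even. Let $h_0$ be the largest power of $2$ dividing $h$. We claim that, with $\sg$ taken modulo $h_0$,
\begin{gather}
\sg(k(mk^2-j))=\sg(k),\tag{A$'$}\\
(-1)^{bc}\sg(\delta\ell)=\sg(\lfloor a/c\rfloor).\tag{B$'$}
\end{gather}
For $h=h_0$ these are (A) and (B), by \eqref{eq:values}. For $h=3h_0$ we reduce (A) and (B) modulo a prime above $3$. The denominators $1-\zeta^{-\delta}$ are units at this prime, since $\delta$ is odd, and $\Psi_h(\ell,\delta)$ reduces to $2\Psi_{h_0}(\ell,\delta)$. The signs $\pm1$ are distinct modulo $3$, so the claim follows.

Taking $k=1$ and $k=2$ in (A$'$), we find that
\begin{equation}\label{eq:j}
j\equiv m-3\pmod 8\ \text{ if $h_0=8$ and $m_0=2$},\qquad j\equiv m-1\pmod{h_0}\ \text{ otherwise}.
\end{equation}

\begin{lem}
If $h$ is even then $m_0\in\{2,4\}$.
\end{lem}
\begin{proof}
Suppose that $8|m$, so that $j\equiv-1\pmod{h_0}$. For the cusp $1/c+k$, with $c$ as in \eqref{eq:half}, we have $\delta\equiv1$ and $\ell\equiv-k-cm/4$ modulo $h_0$. Since $-\sg(x)=\sg(-1-x)$, condition (B$'$) says that $\sg(k+cm/4-1)=\sg(k)$ for all $k$. This forces $cm/4\equiv1\pmod{h_0}$, but $m/4$ is even.
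\end{proof}

\begin{lem}\label{lem:h2}
If $h_0=2$ then $m\in\{2,4,10,12\}$.
\end{lem}
\begin{proof}
Let $f$ be the $2$-adic integer $-1/m_1$. For a visible cusp $a/c\in(0,1)$ as in \eqref{eq:two}, condition (B$'$) says that $b\equiv c'\pmod2$. Now $d'$ is the residue of $f/a$ modulo $c$, and $b$ is even exactly when $d'\equiv f/a\pmod{2c}$. So the condition is this:
\begin{quote}
the least positive residue of $f/a$ modulo $2c$ exceeds $c$ if and only if $c=m_0$.
\end{quote}

Let $m_0=2$. The cusps $1/2,1/4,\dots$ show that $f\equiv3\pmod{2c}$ for each power of two $c$ with $2\le c\le m$. The largest such $c$ exceeds $m_1$, so $3m_1+1=2c$. Thus $m_1\in\{1,5,21,85,\dots\}$. If $m_1\geq85$ then $5/32$ is visible and $f/5\equiv39\pmod{64}$, a contradiction. If $m_1=21$ then the cusp $1/6$ has $\sigma=\sm1{-6}6{-35}$ and $\ell=5j-6$ is odd, contrary to (B$'$).

Let $m_0=4$ and $m_1>1$. The cusps $1/4$ and $1/8$ give $f\equiv5$ or $7\pmod{16}$. The cusp $3/8$ excludes $7$, since $7/3\equiv13\pmod{16}$. So $m_1\equiv3\pmod{16}$. If $m_1>3$ then $1/16$ gives $f\equiv5\pmod{32}$, and $3/16$ gives a contradiction because $5/3\equiv23\pmod{32}$.
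\end{proof}

\begin{lem}\label{lem:h48}
If $h_0\in\{4,8\}$ then $m\in\{2,4\}$.
\end{lem}
\begin{proof}
Congruences are modulo $h_0$. Suppose that $m_1>1$. If $h_0=8$ and $m=6$ then $j\equiv3$, and the cusp $1/2$ has $\ell\equiv1$ and $\delta\equiv5$, contrary to (B$'$). So we may assume that $m\geq h_0$.

Write $b_c$ and $\ell_c$ for the values of $b$ and $\ell$ in \eqref{eq:two} when $a=1$. Then $-m_1<b_c<0$, and $m_1$ divides $cb_c+1$. Hence
\begin{equation}\label{eq:double}
b_c=2b_{2c}\quad\text{or}\quad b_c=2b_{2c}+m_1.
\end{equation}
If $h_0|c$ and $c\le m$ then (B$'$) for the cusps $1/c+k$ says that $\sg(m_1(\ell_c+k))=\sg(k)$ for all $k$. Therefore either $m_1\equiv1$ and $\ell_c\equiv0$ for all such $c$, or $m_1\equiv-1$ and $\ell_c\equiv1+h_0/2$ for all such $c$. Put $c_1=m_0h_0/2$.

In the first case $m_1>h_0$, so we may use both $c_1$ and $2c_1$. We get $b_{c_1}\equiv h_0/2$ and $b_{2c_1}\equiv0$, which contradicts \eqref{eq:double}.

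In the second case we may use $c_1$, and we get $b_{c_1}\equiv1$. Let $c=c_1/2$. Then $b_c\equiv2$ or $1$ by \eqref{eq:double}. Also $c$ divides $m_1+1$, so $d'=1$ and $\ell_c=b_c+jh_0/4$. There are three possibilities, in which $j$ is given by \eqref{eq:j}.
\begin{itemize}
\item If $m_0=4$ then $c=h_0$, and $\ell_c\equiv1+h_0/2$ gives $b_c\equiv1+3h_0/4$. This is neither $1$ nor $2$.
\item If $m_0=2$ and $h_0=4$ then $b_2=-(m_1+1)/2$ is even, so $b_2\equiv2$. As $j\equiv1$, the cusp $1/2$ has $\ell\equiv3$ and $\delta\equiv1$, contrary to (B$'$).
\item If $m_0=2$ and $h_0=8$ then likewise $b_4\equiv2$. As $j\equiv3$, the cusp $9/4$ has $\ell\equiv2$ and $\delta\equiv-1$. But $\sg(-2)\neq\sg(2)$.\qedhere
\end{itemize}
\end{proof}

For $h\in\{2,4,8\}$, Lemmas \ref{lem:h2} and \ref{lem:h48} together with \eqref{eq:j} leave the types
\[
(2,\tfrac12),\ (4,\tfrac12),\ (10,\tfrac12),\ (12,\tfrac12),\ (4,\tfrac14),\ (8,\tfrac34),\ (8,\tfrac78),\ (16,\tfrac38).
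\]
The next lemma completes the proof of Proposition \ref{prop:class}.

\begin{lem}
If $h\in\{6,12,24\}$ then the type is $(6,\frac16)$ or $(12,\frac1{12})$.
\end{lem}
\begin{proof}
Take $k=h_0/2$ in (A), and put $\delta=mk^2-j$. The right hand side is $h_0$. If $3|\delta$ then the left hand side is $\ram_3(k)\Psi_{h_0}(k,\delta)=\pm h_0/4$. So $\delta$ is a unit, and \eqref{eq:values} gives $\Psi_6(\delta)=2$. Hence $j\equiv m-1\pmod3$, and in particular $m\not\equiv1\pmod3$. By Lemmas \ref{lem:h2} and \ref{lem:h48}, either $m=2$, or $m=12$ and $h=6$.

In the latter case $j=5$. The cusp $1/4$ has $\sigma=\sm1{-1}4{-3}$, $\ell=4$ and $\delta\equiv1\pmod6$, and (B) reads $-2=1$. So $m=2$. By \eqref{eq:j} we have $j=1$ for $h\in\{6,12\}$, and $j=7$ for $h=24$. In the last case (A) fails for $k=1$, since $\Psi_{24}(-5)=-8$ and $\Psi_{24}(1)=4$.
\end{proof}

\section{Coincidence}\label{sec:coin}

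We now identify the optimal forms for the $27$ surviving types.

\begin{prop}\label{prop:coin}
For each Mathieu type and each exceptional type there is a unique optimal form. Its coefficients are rational and its shadow lies in $\Theta$. Moreover $S_{9|1}\notin\C\eta^3$.
\end{prop}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:unique}, since $N\le144$. For the Mathieu types the rest is Theorem \ref{thm:CD}.

Four of the exceptional types are realised by the eta quotients in Table \ref{tab:eta}, each of which begins with $q^{-1/8}$. The groups $\G_0(8)$, $\G_0(9)$ and $\G_0(16)$ are generated by $-1$ and parabolic elements. So the multiplier of an eta quotient on one of them is determined by its orders at the cusps. For type $(n,\lambda)$ the order required at a cusp $a/c$ of $\G_0(n)$ of width $v$ is
\[
-v/8-\lambda c^2v(1+acv)/n\pmod1.
\]
The tabulated orders satisfy this congruence and are non-negative. So these four functions are optimal, with zero shadow.

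\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}
\toprule
type&optimal form&cusps other than $\infty$&orders\\
\midrule
$(9,\frac23)$&$\eta(3\tau)^2/\eta(9\tau)$&$0,\pm\frac13$&$\frac5{24},\frac5{24}$\\
$(8,\frac34)$&$\eta(\tau)\eta(4\tau)^4/\eta(2\tau)^2\eta(8\tau)^2$&$0,\frac12,\frac14$&$\frac14,0,\frac38$\\
$(8,\frac78)$&$\eta(2\tau)^3/\eta(\tau)\eta(8\tau)$&$0,\frac12,\frac14$&$\frac18,\frac38,\frac18$\\
$(16,\frac38)$&$\eta(\tau)\eta(8\tau)^2/\eta(4\tau)\eta(16\tau)$&$0,\frac12,\pm\frac14,\frac18$&$\frac58,\frac18,0,\frac38$\\
\bottomrule
\end{tabular}
\caption{Four exceptional forms, with their orders in the local parameters.}\label{tab:eta}
\end{table}

Next consider $(9,0)$. Write $\eta_k=\eta(k\tau)$. The function $t=\eta^3/\eta_9^3$ is a principal modulus for $\G_0(9)$, with its zero at the cusp $0$. For $f\in\cS(9,0)$ the function $f/\eta^3$ has at most a simple pole at $0$ and no other pole. So $\cS(9,0)$ is spanned by $\eta^3$ and $\eta_9^3$.

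We have $t(-1/\tau)=27/t(\tau/9)$ and $t+3\in q^{-1}\Z[[q^3]]$. Hence $1+9/t$ is multiplied by $\ex(2/3)$ under $\sm10{-3}1$. So $\eta^3+9\eta_9^3$ lies in $\cS(3,\frac23)$, and is orthogonal to $\eta^3$. It follows that $\langle\eta_9^3,\eta^3\rangle=-\frac19\|\eta^3\|^2$, while $\|\eta_9^3\|^2=\frac1{27}\|\eta^3\|^2$. Write $S_{1|1}=s\eta^3$, where $s\neq0$. By \eqref{eq:pair}, the form $S_{9|1}$ is orthogonal to $\eta_9^3$, and $\langle\eta^3,S_{9|1}\rangle=\frac1{12}\langle\eta^3,S_{1|1}\rangle$. Therefore
\[
S_{9|1}=\tfrac s8(\eta^3+3\eta_9^3).
\]
(This confirms, up to scale, a numerical observation in \cite[\S8.1]{CD1}.) In particular $S_{9|1}$ lies in $\Theta$ but not in $\C\eta^3$.

The shadow of $R_{1|1}(9\tau)$ is $3s\eta_9^3$. So
\[
F=\eta^3\big(8R_{9|1}(\tau)-R_{1|1}(\tau)-R_{1|1}(9\tau)\big)
\]
is modular of weight $2$ for $\G_0(9)$. It has a simple pole at $\infty$ and no other pole. Such forms are spanned by $Et^k$ for $-1\le k\le2$, where $E=\eta^3\eta_9^3/\eta_3^2$. From the polar parts we read off
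\[
F=-q^{-1}+10+O(q),\qquad\tau^{-2}F(-1/\tau)=-1-\tfrac13q^{1/9}+O(q^{2/9}).
\]
Since $\tau^{-2}E(-1/\tau)=-E(\tau/9)/9$, these give $F=E(-t^2+t+57+243/t)$. So $R_{9|1}$ has rational coefficients.

Finally, decompose $3\hat R_{9|1}$ into eigenvectors for $\G_0(3)/\G_0(9)$. This group permutes the cusps $\infty,\pm\frac13$ of $\G_0(9)$ simply transitively. So the three components are optimal, of types $(3,0)$, $(3,\frac13)$ and $(3,\frac23)$. By uniqueness the last one has holomorphic part $3R_{9|1}-R_{3|1}-R_{3|3}$, which has the required properties.
\end{proof}

\section{Genus}\label{sec:genus}

\begin{prop}\label{prop:genus}
The group $\G_{n,\lambda}$ has genus zero for each Mathieu type and each exceptional type.
\end{prop}
\begin{proof}
In all cases $m$ satisfies \eqref{eq:list}, so the curve $X^*$ of $\G^*=\G^*(m)$ has genus zero. If $h=1$ then $\G_{n,\lambda}=\G^*$. For the type $(3,\frac23)$, the group $\G_{n,\lambda}$ contains the elements of $\G_0(2)$ that are diagonal or anti-diagonal modulo $3$. These form a conjugate of $\G^*(18)$.

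The remaining types are closed, and $Z$ is null by Propositions \ref{prop:coin} and \ref{prop:null}. Put $w_k=w\circ T^{-k}$ for $k$ modulo $h$. These $h$ functions are distinct, and
\[
w_k([mx,B,y])=\chi(B)\,\ram_h\big((mk^2-j)x+kB+y\big).
\]
An element of $\G^*$ preserves $\chi(B)$. It carries the linear form $y-jx$ to $\alpha x+\beta B+\delta y$, where $\alpha\delta-m\beta^2=-j$ by the invariance of the discriminant. Here $\delta$ has the form \eqref{eq:delta}, and is a unit modulo $h$ for our types. Multiplying by $\delta$, we see that $w$ is carried to $w_k$ with $k\equiv\beta/\delta$.

So $\G^*$ permutes the $w_k$, and $\G^\circ=\G^*\cap\G_{n,\lambda}$ defines a connected cover $X^\circ\to X^*$ of degree $h$. If this cover is unbranched away from $0$ and $\infty$ then $X^\circ$ has genus zero, and we are done.

Suppose that $h\in\{2,3\}$. The group $\G^*$ permutes the potentials of the $w_k$. On the chamber of $\Delta$ these take the $h$ distinct values of $\Psi_h$. By \S\ref{sec:open} the group $\G^*$ is transitive on walls, and hence on chambers, since $T$ maps one side of the imaginary axis to the other. So the potentials take distinct values on every chamber. An element of $\G^*$ that preserves a chamber therefore fixes every $w_k$. This applies to the parabolic elements at cusps inequivalent to $0$ and $\infty$, because no wall ends there. It also applies to the elliptic elements, because no element of $\G^*$ reverses a wall. So the cover is unbranched away from $0$ and $\infty$.

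Suppose that $h\geq4$. Then $m\in\{2,4\}$ and $\G^*=\G_0(m)$. Put $T'=\sm10m1$. There is only one other possible branch point, and its stabiliser is generated by $T{T'}^{-1}$. Composition with $T^{-1}$ increases $\beta/\delta=k$ by $1$. Composition with ${T'}^{-1}$ increases $\beta/\alpha=k(mk^2-j)$ by $1$. Except for the type $(8,\frac78)$ we have $j\equiv m-1\pmod h$ and $h|6m$, so that $k(mk^2-j)\equiv k$. Then $T$ and $T'$ act in the same way, and again there is no further branching.

For $(8,\frac78)$ the map $k\mapsto k(2k^2+1)$ is the permutation $(1\,3)(5\,7)$. So $T{T'}^{-1}$ acts as a product of four disjoint transpositions, and $X^\circ$ has genus $2$. The Fricke involution $W_2$ acts by $(x,B,y)\mapsto(y,-B,x)$. It fixes $w_k$ whenever $2k(k^2+1)\equiv4\pmod8$, because $\chi$ is odd and $\ram_8(\ell+4)=-\ram_8(\ell)$. This holds for the six residues $k$ not divisible by $4$. So $\G^\circ$ has index $2$ in $\G_{n,\lambda}$, and the resulting involution of $X^\circ$ fixes the six inequivalent points $-k+i/\sqrt2$. Its quotient has genus zero by the Riemann--Hurwitz formula.
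\end{proof}

\begin{rmk}
For a Mathieu type the proof shows that $\G^*\cap\G_{n,\lambda}$ has principal modulus $t^{1/h}$, where $t$ is the principal modulus of $\G^*$ with divisor $(0)-(\infty)$. Comparing Table \ref{tab:M24} with \cite[Table 1]{CD4}, we find that
\[
t(z)^{1/h}=\frac{\eta_g(z/h)}{\eta_g(2z/h)},
\]
where $\eta_g(z)=\prod_i\eta(iz)^{l_i}$ for $g$ of cycle shape $\prod_ii^{l_i}$. So the group determines the cycle shape.
\end{rmk}

\section{Transcendence}\label{sec:trans}

In this section we prove the following.

\begin{prop}\label{prop:trans}
If $R$ is optimal and its shadow $S$ is not in $\Theta$ then infinitely many of the $c_R(D)$ are transcendental.
\end{prop}

Let $\cH_M$ be the space of vector-valued harmonic Maass forms $\phi=(\phi_r)_{r\bmod2M}$ of weight $1/2$, with cuspidal shadow, that transform like the theta coefficients of a Jacobi form of weight $1$ and index $M$. For $D\equiv r^2\pmod{4M}$ let $C_\phi(D,r)$ be the coefficient of $q^{-D/4M}$ in the holomorphic part of $\phi_r$. The \emph{polar part} consists of the terms with $D>0$. The shadow $\xi\phi$ lies in the space $\cS_M$ of weight $3/2$ cusp forms for the dual representation, whose coefficients are indexed by pairs $(D,r)$ with $D>0$. Let $\cP_M$ be the subspace of $\cS_M$ consisting of the forms with components in $\Theta^\perp$. We use the following known facts.

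\begin{enumerate}
\item[(F1)] The Hecke operators $T_p$ for $p\nmid M$, and the index raising operators $U_d$ and $V_l$ of \cite{EZ}, act on harmonic Maass forms by their usual formulas. They commute with $\xi$ up to non-zero real algebraic factors (cf.\ \cite[\S7]{BO}). The operator $T_p$ replaces $C(D,r)$ by a rational combination of $C(p^2D,pr)$, $C(D,r)$ and $C(D/p^2,r/p)$. The coefficient of $\phi|U_d$ at $(D,r)$ vanishes unless $d|r$, and that of $\phi|V_l$ equals $C_\phi(D,r)$ if $\gcd(r,l)=1$.

\item[(F2)] The space $\cP_M$ is spanned by the forms $g_G|U_dV_l$ with $M=M'd^2l$. Here $G$ runs over the weight $2$ newforms of level $M'$ with root number $+1$, and $g_G\in\cP_{M'}$ is a newform with the same Hecke eigenvalues (\cite{SZ,Sko}; see also \cite[\S3.3]{CD4}). The complement of $\cP_M$ consists of theta series, on which the eigenvalues of $T_p$ are $\pm(p+1)$.

\item[(F3)] A form in $\cH_M$ is weakly holomorphic if and only if its polar part pairs to zero with $\cS_M$ \cite[Prop.~3.5]{BF}. Both $\cS_M$ and the space of weakly holomorphic forms have bases with rational coefficients \cite{McG}, and $\cH_M$ contains no non-zero holomorphic modular form \cite[Thm.~5.7]{EZ}. So a weakly holomorphic form with algebraic polar part has algebraic coefficients.

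\item[(F4)] For $G$ as in (F2) there is a form $\phi_G\in\cH_{M'}$ with algebraic polar part whose shadow is a non-zero multiple of $g_G$. If $D<0$ is a fundamental discriminant and $D\equiv r^2\pmod{4M'}$, then $C_{\phi_G}(D,r)$ is algebraic if and only if $L'(G\otimes\chi_D,1)=0$. This is the theorem of Bruinier and Ono \cite[Lem.~7.3, Thm.~7.8]{BO}; see also \cite[\S2.3]{BSt}.

\item[(F5)] For such a $G$, and any finite set of primes containing those that divide $M'$, there are infinitely many fundamental discriminants $D<0$ such that these primes split in $\Q(\sqrt D)$ and $L'(G\otimes\chi_D,1)\neq0$ \cite{BFH}.
\end{enumerate}

To apply these facts we trade the level and multiplier of $R$ for an index.

\begin{lem}\label{lem:jac}
Let $R$ be optimal of type $(n,\lambda)$ and put $M=2N$. There is a form $\phi\in\cH_M$ with algebraic polar part such that
\[
C_\phi(D,r)=\chi(r)\,c_R(D)\qquad\text{whenever }D<0\text{ and }\gcd(r,M)=1.
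\]
If $S\notin\Theta$ then the projection of $\xi\phi$ to $\cP_M$ has a non-zero coefficient at $(D,r)=(1,1)$.
\end{lem}
\begin{proof}
The function $\vartheta(\tau,z)=\sum_{r\in\Z}\chi(r)q^{r^2/8}\ex(rz)$ is a Jacobi form of weight $1/2$ and index $2$, with the multiplier of $\eta^3$. So $\varphi=\hat R\vartheta$ transforms as a Jacobi form of weight $1$ and index $2$ under $\G_0(N)$. Then $\varphi(\tau/N,z)$ transforms with weight $1$ and index $M$ under the transposed group $\G^0(N)$. Let $\phi$ be the vector of theta coefficients of $1/N$ times its trace to $\SL_2(\Z)$.

For a coset representative $\gamma$ write $\sm100N\gamma=\gamma'\sm ab0d$, with $\gamma'\in\SL_2(\Z)$ and $a>0$. The corresponding term of the trace is
\[
a\,(\varphi|\gamma')\Big(\frac{a\tau+b}d,az\Big).
\]
Thus each $\phi_r$ is a fixed linear combination of translates of $\hat R$ under $\GL_2^+(\Q)$, and $\phi\in\cH_M$. The polar part is algebraic, since the polar part of each $\hat R|\gamma'$ is zero or a root of unity times $q^{-1/8}$.

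A term with $a>1$ involves only those $r$ that are divisible by $a$, and $a$ divides $N$. The terms with $a=1$ come from $\gamma=T^b$, with $b$ modulo $N$. So for $\gcd(r,M)=1$ the component $\phi_r$ is $\chi(r)$ times the part of $\hat R(\tau/N)$ with exponents $-D/4M$ such that $D\equiv r^2\pmod{4M}$. This gives the formula for $C_\phi(D,r)$.

In the same way $\xi\phi=\mathcal L(S)$, where $\mathcal L$ is the linear map on $\cS(n,\lambda)$ given by the complex conjugate construction. The coefficient of $\mathcal L(f)$ at $(1,1)$ is $N^{-1/2}a_f(1)$. The components of $\mathcal L(f)$ are combinations of translates of $f$, so $\mathcal L$ respects the decomposition $\Theta\oplus\Theta^\perp$. Hence the projection of $\xi\phi$ to $\cP_M$ is $\mathcal L(S_0)$, where $S_0$ is the component of $S$ in $\Theta^\perp$. By \eqref{eq:pair}, $a_{S_0}(1)$ is a non-zero multiple of $\langle S_0,S\rangle=\|S_0\|^2$.
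\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
Suppose that only finitely many $c_R(D)$ are transcendental. Let $\mathcal A$ consist of the forms in $\cH_M$ with algebraic polar part for which all but finitely many of the $C(D,r)$ with $\gcd(r,M)=1$ are algebraic. This is a $\overline\Q$-vector space. It contains the form $\phi$ of Lemma \ref{lem:jac}, and it is stable under the $T_p$ by (F1).

By (F2) and Lemma \ref{lem:jac} there is a newform $G$ such that the $G$-isotypic component of $\xi\phi$ has a non-zero coefficient at $(1,1)$. The projection to this component is a polynomial in the $T_p$ with real algebraic coefficients. So this component is the shadow of some $\phi'\in\mathcal A$.

By (F2) and (F4) there are complex numbers $x_d$ such that
\[
\phi''=\phi'-\sum_{d^2l=M/M'}x_d\,\phi_G|U_dV_l
\]
is weakly holomorphic. By (F3) this condition is a system of linear equations for the $x_d$ with algebraic coefficients. So we may choose the $x_d$ to be algebraic, and then $\phi''$ has algebraic coefficients. Only the term with $d=1$ contributes when $\gcd(r,M)=1$. Comparing shadows at $(1,1)$ therefore gives $x_1\neq0$, and we have
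\[
x_1C_{\phi_G}(D,r)=C_{\phi'}(D,r)-C_{\phi''}(D,r)\qquad\text{for }\gcd(r,M)=1.
\]

If all primes dividing $M$ split in $\Q(\sqrt D)$ then $D\equiv r^2\pmod{4M}$ for some $r$ prime to $M$. So (F4) gives $L'(G\otimes\chi_D,1)=0$ for all but finitely many such fundamental $D<0$. This contradicts (F5).
\end{proof}

\section{Conclusion and Discussion}\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (i) implies (ii) and (iv) by Proposition \ref{prop:coin}, and implies (iii) by Proposition \ref{prop:genus}. Clearly (iv) implies (v), and (v) implies (ii) by Proposition \ref{prop:trans}. Each of (ii) and (iii) implies that $Z$ is null, by Proposition \ref{prop:null} and Lemma \ref{lem:g0null}. This in turn implies (i), by Proposition \ref{prop:class}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Apply Theorem \ref{thm:main} to $R_{n|h}$. The only type in \eqref{eq:exc} of the form $(n,1/h)$ is $(9,0)$, and $S_{9|1}\notin\C\eta^3$ by Proposition \ref{prop:coin}. For the pairs $n_g|h_g$ the shadow is a multiple of $\eta^3$ by Theorem \ref{thm:CD}.
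\end{proof}

We close with three comments. First, Corollary \ref{cor:main} shows that for $h>1$ the space $\cS(n,1/h)$ can vanish only when $n|h$ comes from a fixed-point-free element of $M_{24}$. This answers the question on these spaces raised in \cite[\S4]{CD2}.

Second, the particular multiplier $\rho_{n|h}$ matters. The four forms in Table \ref{tab:eta} have vanishing shadow and do not come from $M_{24}$. So the conjectured characterisation would be false if arbitrary powers of $\rho_{n|h}$ were admitted.

Third, the groups $\G_0(n_g)$ that carry the $H_g$ need not have genus zero, but Theorem \ref{thm:main} shows that Mathieu moonshine has a genus zero property nonetheless. It is found on the weight $2$ side of the Shimura correspondence, as it is for the level one forms of \cite{CD4}. Our proof does not explain why the resulting list agrees with the cycle shapes of $M_{24}$. That agreement is still obtained by comparing two tables.

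\end{document}
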